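\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\remk}{\medskip\noindent\textit{Remark:~}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}

\title[Torsion and the Cartier Operator]
{Torsion in the Cohomology of $\SL_2(\bZ)$ and the Cartier Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Deng's structure theorems for the invariants and
coinvariants of $\mathrm{SL}_2(\mathbb Z)$ on $\mathbb Z/p^\delta[X,Y]$.
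The inverse Cartier operator reduces the main problem to the case
$\delta=1$, and one linear map, coming from a complete intersection,
splits off the free summand. The proofs also cover the primes $2$ and $3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\SL_2(\bZ)$, let $\bH$ be the upper half plane, and put
\[
\cX=G\backslash\bH,\qquad \cM=\bZ[X,Y]=\bigoplus_{n\ge0}\cM_n .
\]
Deng \cite{Deng} described the torsion in $H^1(\cX,\tilde\cM_n)$ and
$H^2_c(\cX,\tilde\cM_n)$ through three theorems on the action of $G$ on
$\cM$. We reprove all three. The main one is Theorem \ref{thm3}.

Let $p>3$ be prime,\footnote{This is the hypothesis of \cite{Deng}. We use
it only once, and section \ref{sec-small} removes it from Theorems
\ref{thm1}--\ref{thm3}.} let $\delta\ge1$, and set
\[
q=p^{\delta-1},\qquad u=X^pY-XY^p,\qquad
v=\sum_{i=0}^{p}X^{i(p-1)}Y^{(p-i)(p-1)} .
\]
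Thus $u^q$ and $v^q$ are the polynomials $f_{1,\delta}$ and $f_{2,\delta}$
of \cite{Deng}. We write
\[
A_\delta=\bZ/p^\delta[X,Y],\qquad
R_\delta=\bZ/p^\delta[u^q,v^q]\subset A_\delta .
\]
Section \ref{sec-first} treats the invariants.

\begin{theorem}\label{thm1}
The ring $R_\delta$ is a polynomial ring in $u^q,v^q$, and its elements are
fixed by $\SL_2(\bZ/p^\delta)$. Every invariant in $A_\delta$ agrees modulo
$p$ with an element of $R_\delta$.
\end{theorem}

Section \ref{sec-second} treats the coinvariants
\[
C_\delta=A_\delta/I_GA_\delta=(\cM/I_G\cM)\otimes\bZ/p^\delta ,
\]
where $I_G\subset\bZ[G]$ is the augmentation ideal. They form a graded
$R_\delta$-module. Let $[f]$ denote the class of a polynomial $f$, and put
\[
U_\delta=X^{p^{\delta+1}-p^\delta+p^{\delta-1}-1}\,Y^{p^\delta-1}.
\]
In particular $U_1=X^{p^2-p}Y^{p-1}$.

\begin{theorem}\label{thm2}
There is a decomposition
\[
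C_1=R_1[U_1]\ \oplus\ \bigoplus_{k=2}^{p-1}R_1[X^{(k-1)(p-1)}Y^{p-1}]
\ \oplus\ R_1[1]
\]
into cyclic modules. The first summand is isomorphic to $R_1$, and each of
the others to $R_1/(u)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\delta\ge2$, and write $C_\delta=\bZ/p^\delta\oplus C_\delta^+$, where
$C_\delta^+$ is the part of positive degree. Then $[U_\delta]$ generates a
free $R_\delta$-module of rank one, and
\[
C_\delta^+=R_\delta[U_\delta]\oplus K_\delta
\]
for a submodule $K_\delta$ killed by $p^{\delta-1}$. In particular, each
element of order $p^\delta$ in $C_\delta^+$ equals $f+h$ with
$f\in R_\delta[U_\delta]$ and $p^{\delta-1}h=0$.
\end{theorem}

\remk The introduction of \cite{Deng} does not set aside the constants or
the case $\delta=1$ in the last assertion. Both must be set aside, as the
class $[1]$ and Theorem \ref{thm2} show. This is done in
\cite[\S5]{Deng}, where the constants form a separate summand and the case
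$\delta=1$ is referred to Theorem \ref{thm2}.

\medskip
The only earlier proof of Theorem \ref{thm3} known to us is Deng's. It
lifts invariants in a divided power ring by following a cocycle through the
congruence filtration of $\SL_2(\bZ/p^\delta)$. It then evaluates them on
multiples of $U_\delta$, and rules out further classes by congruences for
Stirling numbers and binomial coefficients. We start instead from the
identity
\[
U_\delta=(XY)^{q-1}U_1^{\,q}.
\]
The rule $g\mapsto q\,(XY)^{q-1}g^q$ turns out to map $C_1$ onto
$qC_\delta^+$, and to kill all summands in Theorem \ref{thm2} except the
first. So $q[U_\delta]$ generates $qC_\delta^+$. Freeness holds because
$A_\delta$ has an $R_\delta$-basis with a single element of top degree,
and the corresponding coordinate function is $G$-invariant. There is no
induction on $\delta$, and no result of \cite{Deng} is assumed.

Finally, in section \ref{sec-app} we read off the elementary divisors of
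$\cM_n/I_G\cM_n$.

\section{Cohomology of the Modular Group}

The group $G$ is generated by its two elementary matrices $T$ and $T'$,
which act by
\[
(Tf)(X,Y)=f(X,X+Y),\qquad (T'f)(X,Y)=f(X+Y,Y).
\]
Exchanging $X$ and $Y$ exchanges $T$ and $T'$. This is what we mean below
by ``symmetry''. Since $G$ maps onto $\SL_2(\bZ/p^\delta)$, the two groups
have the same invariants and coinvariants on $A_\delta$.

We shall use two elementary facts. First, $X^d=(T-1)(X^{d-1}Y)$, so by
symmetry
\begin{equation}\label{pure}
[X^d]=[Y^d]=0\qquad(d>0).
\end{equation}
Second, for $f,g\in\cM$ the binomial theorem gives
\begin{equation}\label{lift}
f\equiv g \pmod p\quad\Longrightarrow\quad f^q\equiv g^q\pmod{p^\delta}.
\end{equation}
Hence an element of $G$ that fixes $f$ in $A_1$ fixes $f^q$ in $A_\delta$.

\remk The link with cohomology, which the proofs do not need, is as follows
(cf.\ \cite[\S\S2, 4, 5]{Deng}). Let $n>0$ be even, let $\tilde\cM_n$ be
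the sheaf on $\cX$ attached to $\cM_n$, and invert $6$. Then
\[
H^1(\partial\cX,\tilde\cM_n)\simeq\cM_n/(T-1)\cM_n,\qquad
H^2_c(\cX,\tilde\cM_n)\simeq\cM_n/I_G\cM_n ,
\]
where $\partial\cX$ is the Borel--Serre boundary. The subgroup of
$H^1(\cX,\tilde\cM_n)$ killed by $p^\delta$ is the degree $n$ part of
$A_\delta^G$.

\section{Torsion at the Boundary}

This section contains two lemmas on the action of $T$. The first uses
falling factorials, as in \cite[\S3]{Deng}.

\begin{definition}
Let $N=Y^p-X^{p-1}Y$. Note that $u=-XN$ and $TN\equiv N\pmod p$.
\end{definition}

\begin{lemma}\label{lem-fall}
Let $m\ge0$, $a\ge1$ and $0<b+1<p^\delta$. Then $q[N^{qm}X^aY^b]=0$ in
$C_\delta$.
\end{lemma}

\begin{proof}
Put $P_j=\prod_{i=0}^{j-1}(Y-iX)$. As $P_j$ is monic of degree $j$ in $Y$,
the monomial $X^aY^b$ is an integral combination of the $X^{a+b-j}P_j$ with
$0\le j\le b$. For these $j$ we have
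\[
(T-1)(X^{a+b-j-1}P_{j+1})=(j+1)X^{a+b-j}P_j ,
\]
and $j+1$ divides $q$ in $\bZ/p^\delta$. So $qX^aY^b\in(T-1)A_\delta$. Now
multiply by $N^{qm}$, which is fixed by $T$ because of \eqref{lift}.
\end{proof}

\begin{lemma}\label{lem-der}
The operators $T^p-1$ and $pX\partial_Y$ on $A_\delta$ have the same kernel
and the same image.
\end{lemma}

\begin{proof}
Put $E=X\partial_Y$. Taylor's formula for $f(X,Y+pX)$ reads
\[
T^p-1=pE\cdot W,\qquad W=1+\sum_{j\ge2}\frac{p^{j-1}}{j!}E^{j-1}.
\]
Since $\val_p(j!)\le j-1$, the operator $W$ is defined on $A_\delta$. It
commutes with $E$, and it is invertible because $E$ is nilpotent in each
degree.
\end{proof}

\begin{cor}\label{cor-exp}
\begin{enumerate}
\item If $f\in A_\delta^G$, then $f$ modulo $p$ lies in $\bF_p[X^q,Y^q]$.
\item If $a+b>0$, then $q[X^aY^b]=0$ in $C_\delta$ unless
$a\equiv b\equiv-1\pmod q$.
\end{enumerate}
\end{cor}

\begin{proof}
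By symmetry it is enough to consider the exponents of $Y$.

(1) We have $pX\partial_Yf=0$. If $X^aY^b$ occurs in $f$ with a unit
coefficient, then $p^\delta\mid pb$, that is, $q\mid b$.

(2) By \eqref{pure} we may assume $a\ge1$. Then
$p(b+1)X^aY^b=pX\partial_Y(X^{a-1}Y^{b+1})$ has class zero. If
$q\nmid b+1$, then $p(b+1)$ divides $q$ in $\bZ/p^\delta$.
\end{proof}

\section{Torsion in the First Cohomology}\label{sec-first}

Let $\Omega=\bF_p^2\setminus\{0\}$, a set on which $G$ acts transitively.
In $A_1$, the forms $u$ and $uv=X^{p^2}Y-XY^{p^2}$ are fixed by $T$ and
$T'$, and hence so is $v$. Up to a scalar, $u$ is the product of the $p+1$
linear forms defining the lines in $\bF_p^2$, and direct substitution gives
\begin{equation}\label{values}
u=0\quad\text{and}\quad v=1\qquad\text{at every point of }\Omega .
\end{equation}
In particular $u$ and $v$ are coprime in $A_1$. By \eqref{lift} we have
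$R_\delta\subset A_\delta^G$. For completeness we include a proof of
Dickson's theorem in this case.

\begin{theorem}[Dickson \cite{Dic}]\label{dickson}
We have $A_1^G=R_1$.
\end{theorem}

\begin{proof}
Let $f$ be an invariant form of degree $d>0$. It takes a constant value $c$
on $\Omega$. If $c\ne0$, homogeneity gives $p-1\mid d$, and $p\mid d$
because the coefficient of $XY^{d-1}$ in $Tf-f$ is $dc$. After subtracting
$cv^{d/(p^2-p)}$ we may therefore assume $c=0$. Then $u$ divides $f$, and
we apply induction on the degree to $f/u$.
\end{proof}

The next lemma is the source of freeness in all three theorems. Its proof
is given at the end of the section. Put
\[
D=q(p^2+1)-2=\deg U_\delta .
\]

\begin{lemma}\label{lem-res}
The elements $u^q,v^q$ are algebraically independent over $\bZ/p^\delta$,
and there is a surjective $R_\delta$-linear map
$\tau:C_\delta\to R_\delta$ that lowers degrees by $D$.
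\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm1}]
Only the last assertion remains. By Corollary \ref{cor-exp}(1), an
invariant reduces modulo $p$ to $g^q$ for some $g\in A_1$. The $q$-th power
map on $A_1$ is injective, so $g$ is invariant. Theorem \ref{dickson} gives
$g\in\bF_p[u,v]$, and hence $g^q\in\bF_p[u^q,v^q]$.
\end{proof}

\remk Theorem \ref{thm1} is older than \cite{Deng}, and we claim no novelty
for this part. It is contained in a theorem of Steinberg
\cite[Theorem J]{Ste}, which is quoted in \cite[Theorem 4.2]{CCS} and used
there to compute the torsion in $H^1(G,\cM)$. Invariants modulo prime powers
were already studied by Feldstein \cite{Fel}.

\begin{proof}[Proof of Lemma \ref{lem-res}]
The forms $u^q,v^q$ have degrees $d_1=q(p+1)$ and $d_2=q(p^2-p)$, and are
coprime in $A_1$. So $A_1/(u^q,v^q)$ has Hilbert series
\begin{equation}\label{hilb}
\frac{(1-t^{d_1})(1-t^{d_2})}{(1-t)^2},
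\end{equation}
a monic polynomial of degree $d_1+d_2-2=D$. Choose monomials
$m_1,\dots,m_r$ forming a basis of this quotient, with $\deg m_r=D$ and
$\deg m_i<D$ for $i<r$.

The $m_i$ generate $A_\delta$ over $R_\delta$. Indeed, this holds modulo
$p$ by induction on the degree, and $p$ is nilpotent. By \eqref{hilb},
exactly $n+1$ of the products $u^{qa}v^{qb}m_i$ have degree $n$. They span
a free $\bZ/p^\delta$-module of rank $n+1$, so they are a basis of it. This
proves the algebraic independence, and shows that $m_1,\dots,m_r$ is a
basis of $A_\delta$ over $R_\delta$.

Let $\tau(f)\in R_\delta$ be the coefficient of $m_r$ in $f\in A_\delta$.
We must check that $\tau$ factors through $C_\delta$. Its kernel is the
$R_\delta$-module generated by all forms of degree less than $D$, and is
therefore stable under $G$. It follows that
\[
\tau(\gamma f)=\chi(\gamma)\tau(f)\qquad(\gamma\in G),
\]
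where $\chi(\gamma)=\tau(\gamma m_r)$ is a character
$G\to(\bZ/p^\delta)^\times$. The abelianization of $\SL_2(\bZ)$ is
$\bZ/12$, so $\chi^{12}=1$. Also $\chi^{p^\delta}=1$, since the
$p^\delta$-th powers of $T$ and $T'$ act trivially on $A_\delta$. As $p>3$,
we get $\chi=1$.
\end{proof}

\remk Up to a unit, $\tau$ is the classical residue, or trace, of a complete
intersection \cite{SS}. For $\delta=1$ it is a multiple of the transfer
twisted by the different, as in \cite[\S1]{Bro}. Residue maps have also been
applied to invariants of truncated polynomial rings over finite fields
\cite{Frob}.

\section{Torsion in the Second Cohomology with Compact Support}
\label{sec-second}

We begin with $\delta=1$. The plan of finding generators in a quotient and
detecting them by a linear form is that of \cite[Appendix B]{LRS} for
$\GL_2$ and of \cite[\S5]{Deng} for $\SL_2$. Our linear form is essentially
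theirs. We write it as a sum over points, which makes its invariance
evident.

\begin{definition}
For $f\in A_1$ let
\[
\lambda(f)=\sum_{(x,y)\in\Omega}f(x,y)\in\bF_p .
\]
Let $e_0=1$ and $e_k=X^{(k-1)(p-1)}Y^{p-1}$ for $k\ge2$, so that
$e_{p+1}=U_1$. Let $J=\{0\}\cup\{2,\dots,p-1\}$.
\end{definition}

By \eqref{values}, $\lambda$ factors through $C_1/uC_1$ and satisfies
$\lambda(vf)=\lambda(f)$. Moreover $\lambda(e_0)=p^2-1=-1$, and
$\lambda(e_k)=(p-1)^2=1$ for $k\ge2$.

\begin{lemma}\label{lem-modu}
The module $C_1/uC_1$ is concentrated in the degrees $k(p-1)$ with $k\ge0$,
$k\ne1$, and in each of these degrees $\lambda$ maps it isomorphically onto
$\bF_p$. It is free over $\bF_p[v]$ with basis $e_k$, $k\in J\cup\{p+1\}$.
\end{lemma}

\begin{proof}
Let $X^aY^b$ be a nonconstant monomial that is nonzero in $C_1/uC_1$. By
\eqref{pure} we have $a,b\ge1$. Using $XY^p\equiv X^pY\pmod u$, we can
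replace it by $X^{a'}Y^{b'}$ with $a'\ge1$, $1\le b'\le p-1$ and
$b'\equiv b\pmod{p-1}$. Lemma \ref{lem-fall}, with $\delta=1$, forces
$b'=p-1$. So $p-1$ divides $b$, and by symmetry it divides $a$. Thus
$X^{a'}Y^{b'}=e_k$ for some $k\ge2$. Since $\lambda(e_k)\ne0$ for all
$k\ne1$, the first assertion follows.

As $\lambda(vf)=\lambda(f)$, multiplication by $v$ is an isomorphism from
degree $k(p-1)$ to degree $(k+p)(p-1)$ for $k\ge0$, $k\ne1$. The set
$J\cup\{p+1\}$ consists of the least such $k$ in each class modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We replace the $e_k$, $k\in J$, by more convenient forms of the same
degrees:
\[
g_0=1,\qquad g_k=N^{k-1}Y^{p-k}\quad(2\le k\le p-1).
\]
Each of them has the shape
\begin{equation}\label{shape}
g_k=N^mY^s\qquad\text{with }\ 0<s+1<p .
\end{equation}
Hence $u[g_k]=-[N^{m+1}XY^s]=0$ by Lemma \ref{lem-fall}.

For $k\ge2$, the form $g_k$ equals $1$ at the $p-1$ points $(0,y)$ of
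$\Omega$ and vanishes at the others. So $\lambda(g_k)=-1$ for all $k\in J$,
and Lemma \ref{lem-modu} gives $[g_k]\equiv\pm[e_k]$ modulo $uC_1$. Thus the
$g_k$ and $U_1$ form an $\bF_p[v]$-basis of $C_1/uC_1$. By induction on the
degree,
\begin{equation}\label{gen}
C_1=R_1[U_1]+K,\qquad\text{where }\ K=\sum_{k\in J}R_1[g_k].
\end{equation}
The module $K$ is killed by $u$. It is free over $R_1/(u)=\bF_p[v]$ on the
$[g_k]$, since they are independent even modulo $uC_1$. Also
$uC_1=uR_1[U_1]$ vanishes in degrees below $p^2-1$, so $[g_k]=\pm[e_k]$
holds in $C_1$ itself for $k\in J$.

Finally, $\tau(K)=0$ because $\deg g_k<D=p^2-1$. Since $\tau$ is surjective,
the constant $\tau[U_1]$ is nonzero. Therefore $R_1[U_1]$ is free and meets
$K$ trivially.
\end{proof}

We now pass to $\delta\ge2$. Note that the element $q[f]$ of $C_\delta$
depends only on $f$ modulo $p$.

\begin{definition}
For $\delta\ge2$, define an additive map $\varphi:A_1\to qC_\delta^+$ by
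\[
\varphi(g)=q\,[(XY)^{q-1}g^q].
\]
\end{definition}

It satisfies
\begin{equation}\label{semi}
\varphi(ug)=u^q\varphi(g),\qquad\varphi(vg)=v^q\varphi(g),\qquad
\varphi(U_1)=q[U_\delta].
\end{equation}

\begin{lemma}\label{lem-cartier}
The map $\varphi$ is surjective and factors through $C_1/K$. Consequently
\[
qC_\delta^+=qR_\delta[U_\delta].
\]
\end{lemma}

\begin{proof}
Surjectivity is Corollary \ref{cor-exp}(2). Applying $T$ inside the bracket
gives
\[
\varphi(g)=q\,[X^{q-1}(X+Y)^{q-1}(Tg)^q].
\]
Here $(Tg)^q\in\bF_p[X^q,Y^q]$. By Corollary \ref{cor-exp}(2) again, only
the term $Y^{q-1}$ of $(X+Y)^{q-1}$ contributes. So
$\varphi(g)=\varphi(Tg)$. The same holds for $T'$ by symmetry, and $\varphi$
factors through $C_1$.

For $g_k$ as in \eqref{shape} we have
\[
\varphi(g_k)=q\,[N^{qm}X^{q-1}Y^{q(s+1)-1}]=0
\]
by Lemma \ref{lem-fall}, since $q-1\ge1$ and $q(s+1)<p^\delta$. The
remaining assertions now follow from \eqref{gen} and \eqref{semi}.
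\end{proof}

\remk The rule $g\,dX\wedge dY\mapsto(XY)^{q-1}g^q\,dX\wedge dY$ is the
iterated inverse Cartier operator, whose equivariance is well known. See
\cite[\S2.3]{BGP} for the Cartier operator on binary forms. The computation
with $(X+Y)^{q-1}$ also appears in \cite[\S3]{LRS}.

\begin{proof}[Proof of Theorem \ref{thm3}]
The surjection $\tau$ kills the constants, so $\tau(C_\delta^+)=R_\delta$.
Let $c=\tau[U_\delta]\in\bZ/p^\delta$. Applying $\tau$ to the equality in
Lemma \ref{lem-cartier} gives $qR_\delta=qcR_\delta$. So $qc\ne0$, which
means that $c$ is a unit. Hence $R_\delta[U_\delta]$ is free of rank one,
and
\[
C_\delta^+=R_\delta[U_\delta]\oplus K_\delta,\qquad
K_\delta=C_\delta^+\cap\ker\tau .
\]
By Lemma \ref{lem-cartier},
$qK_\delta\subset R_\delta[U_\delta]\cap K_\delta=0$.
\end{proof}

\section{Application to Elementary Divisors}\label{sec-app}

We recover the Hilbert series of \cite[\S5]{Deng} in the following form.

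\begin{cor}
Let $n>0$. The group $L=\cM_n/I_G\cM_n$ is finite. For $\delta\ge2$, the
number of cyclic summands of order at least $p^\delta$ in its $p$-primary
part is the coefficient of $t^n$ in
\[
\frac{t^{q(p^2+1)-2}}{(1-t^{q(p+1)})(1-t^{qp(p-1)})} .
\]
For $\delta=1$ the same holds after adding
$\sum_{k\in J}t^{k(p-1)}/(1-t^{p(p-1)})$.
\end{cor}

\begin{proof}
The degree $n$ part of $qC_\delta$ is $p^{\delta-1}L/p^\delta L$. Its
dimension over $\bF_p$ is the rank of $L$ plus the number of summands in
question. By Theorems \ref{thm2} and \ref{thm3} it is also the stated
coefficient. This vanishes for large $\delta$, so $L$ has rank zero.
\end{proof}

\begin{example}
For $p=5$ and $n>0$, the first class of order $5$ occurs for $n=8$, and the
first class of order $25$ for $n=128$. For $p=5$ and $p=7$, both $C_1$ and
$A_1^G$ vanish in degree $10$. This vanishing is what \cite[\S6]{Deng}
combines with the Hecke action on the boundary to obtain Ramanujan's
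congruences modulo $5$ and $7$.
\end{example}

\section{The Primes Two and Three}\label{sec-small}

\begin{theorem}
Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} hold for every prime $p$.
\end{theorem}

\begin{proof}
The hypothesis $p>3$ served only to show $\chi=1$ in Lemma \ref{lem-res}.
Here is an argument for all $p$. In $A_\delta$, choose forms
$\alpha_i,\beta_i$ of degrees $d_1-1$ and $d_2-1$ respectively with
\[
u^q=\alpha_1X+\alpha_2Y,\qquad v^q=\beta_1X+\beta_2Y,
\]
and put $\Delta=\alpha_1\beta_2-\alpha_2\beta_1$. Any other choice adds
$h(Y,-X)$ to $(\alpha_1,\alpha_2)$ and $h'(Y,-X)$ to $(\beta_1,\beta_2)$,
for forms $h,h'$. Making these two changes in turn adds $hv^q-h'u^q$ to
$\Delta$. The ideal $(u^q,v^q)$ coincides with $\ker\tau$ in degree $D$, so
the possible $\Delta$ fill exactly one fibre of $\tau$ in that degree.

Applying $T$ to the two equations gives the choice
$(T\alpha_1+T\alpha_2,T\alpha_2)$, $(T\beta_1+T\beta_2,T\beta_2)$, whose
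determinant is $T\Delta$. So $\chi(T)\tau(\Delta)=\tau(\Delta)$, and
likewise for $T'$. It remains to see that $\tau(\Delta)$ is a unit. If it
were not, some choice would have $\Delta\equiv0\pmod p$. The identities
\[
\beta_2u^q-\alpha_2v^q=X\Delta,\qquad\alpha_1v^q-\beta_1u^q=Y\Delta
\]
and coprimality would then show that $u^q$ divides $\alpha_1$ and $\alpha_2$
in $A_1$. For degree reasons both would vanish in $A_1$, and so would $u^q$,
a contradiction.
\end{proof}

\remk The determinant $\Delta$ is the classical generator of the socle of a
complete intersection (cf.\ \cite{SS}). This section extends only the three
algebraic theorems. It makes no claim about the sheaf cohomology of $\cX$ at
$2$ and $3$.

\end{document}
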